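# Short proofs of the Kalton–Ostrovskii theorems on distances between Banach spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kalton and Ostrovskii proved that the spaces of a complex interpolation field satisfy $d_K(X_\xi,X_\eta)\le 2h(\xi,\eta)$, where $d_K$ is the Kadets distance and $h$ is the pseudo-hyperbolic distance. We derive this from one algebraic identity and replace the constant 2 by the optimal constant 1. We also give an elementary proof of their comparison between the Kadets and Gromov–Hausdorff distances. A short random walk argument replaces ultraproducts and the Mazur–Ulam theorem, and gives the explicit modulus they asked for.

## 1. Statements and previous work

The result that Kalton and Ostrovskii [KO] call their main result is the interpolation estimate, their Theorem 4.5. The other principal result of that paper is the comparison with the Gromov–Hausdorff distance, their Theorems 3.6 and 3.7. We prove the first in Section 2 and the second, independently, in Sections 3 and 4. No result of [KO] is assumed.

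### Definitions

Banach spaces are nonzero, and $B_X$ is the closed unit ball of $X$. For $0<r\le1$, an *$r$-Banach space* is a complete quasi-normed space satisfying $\|z+z'\|^r\le\|z\|^r+\|z'\|^r$. The *gap* between two of its subspaces is

$$\Lambda(X,Y)=\max\Big\{\sup_{x\in B_X}\inf_{y\in B_Y}\|x-y\|,\ \sup_{y\in B_Y}\inf_{x\in B_X}\|x-y\|\Big\}.$$

For Banach spaces $X,Y$, let $d_r(X,Y)$ be the infimum of the gap over all linear isometric embeddings into a common $r$-Banach space. The *Kadets distance* is $d_K=d_1$. The *Gromov–Hausdorff distance* $d_{GH}(X,Y)$ is the infimum of the Hausdorff distance between isometric copies of $B_X$ and $B_Y$ in a common metric space. Clearly $d_{GH}\le d_K\le1$.

Let $\mathcal U\subset\mathbb C$ be conformally equivalent to the unit disk $\mathbb D$, and let $E$ be a complex Banach space. An *interpolation field* is a Banach space $\mathcal X$ of analytic functions $\mathcal U\to E$ with two properties.

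1. For every conformal equivalence $\varphi:\mathcal U\to\mathbb D$ and every analytic $f:\mathcal U\to E$, we have $f\in\mathcal X$ if and only if $\varphi f\in\mathcal X$. In that case $\|\varphi f\|=\|f\|$.
2. Each evaluation $f\mapsto f(w)$ is bounded from $\mathcal X$ to $E$.

The space $X_w=\{f(w):f\in\mathcal X\}$ carries the quotient norm $\|x\|_w=\inf\{\|f\|:f(w)=x\}$. Put $h(\xi,\eta)=|\varphi(\eta)|$, where $\varphi:\mathcal U\to\mathbb D$ is a conformal equivalence with $\varphi(\xi)=0$.

Finally, $X$ is a *$\mathcal K_0$-space* if there is a constant $\kappa$ with the following property. Whenever $g:X\to\mathbb R$ is real-homogeneous, bounded on $B_X$, and satisfies
$$|g(x+x')-g(x)-g(x')|\le\|x\|+\|x'\|,$$
there is a bounded real-linear functional $\ell$ with $|g(x)-\ell(x)|\le\kappa\|x\|$ for all $x$. The best constant is $\kappa_0(X)$.

### Results

**Theorem A.** For every interpolation field and all $\xi,\eta\in\mathcal U$,
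$$d_K(X_\xi,X_\eta)\le h(\xi,\eta).$$
The right side cannot be replaced by $c\,h(\xi,\eta)$ with a universal $c<1$.

**Theorem B.** Let $0<r<1$ and $\alpha=\min(\frac12,1-r)$. For all real Banach spaces $X,Y$,
$$2^{1-2/r}d_{GH}(X,Y)\le d_r(X,Y)\le100\,d_{GH}(X,Y)^{\alpha/(1+\alpha)}.$$

**Theorem C.** Let $0<r<1$ and let $X$ be a $\mathcal K_0$-space. For every Banach space $Y$,
$$d_K(X,Y)\le 2\cdot4^{1/r}\,(1+\kappa_0(X))\,d_r(X,Y).$$
In particular, for real spaces, $d_{GH}(X_n,X)\to0$ implies $d_K(X_n,X)\to0$.

### Previous proofs, and what is new

**Theorem A** is proved in [KO, Theorem 4.5] with the bound $2h$. That proof chooses nonlinear homogeneous liftings of the evaluation maps and estimates the resulting maps between $X_\xi$ and $X_\eta$ on arbitrary finite sums. It then applies a renorming theorem [KO, Theorem 2.3] to produce a common superspace.

A second route, used for derived spaces in [CCFG], estimates the gap between the kernels of the evaluations. It then applies [KO, Theorem 4.1], whose proof needs the same liftings and renorming. Corrêa [C] extended the continuity statement to other interpolation methods. The bound $2h$, also quoted in [CCFG] and [CGKP], is the best I know of in the literature.

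The proof here needs no liftings, finite-sum estimates or renorming. Both spaces already lie isometrically in one quotient of $\mathcal X$, at gap at most $h$. This quotient is the two-point analogue of the derived space arising from the work of Rochberg and Weiss [RW].

**Theorem B** is [KO, Theorem 3.6], where the upper bound is an unspecified function of $d_{GH}$ tending to zero at zero. The remark following that theorem asks for an explicit function. Their proof, the only one I know, first obtains approximate additivity by contradiction, using ultraproducts and the Mazur–Ulam theorem. It then passes to long sums by Kalton's estimate for quasi-linear maps [K], and transfers the estimates to an approximate inverse.

Here Lemma 2 and a variance bound replace all three steps. Quantitative versions of the Mazur–Ulam theorem for midpoints are known [Ge, Go], but Lemma 2 treats all convex combinations at once. The sampling used with it is in the spirit of Maurey's empirical method [P].

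**Theorem C** is [KO, Theorem 3.7]; see the final remark for the form of the constant. Its proof keeps their idea of scalarizing a homogeneous map, but avoids their Proposition 3.3. The gluing construction in Lemma 1 is also known, and is proved here for completeness.

## 2. The interpolation theorem

**Proof of Theorem A.** Write $h=h(\xi,\eta)$. Choose a conformal equivalence $\varphi:\mathcal U\to\mathbb D$ with $\varphi(\xi)=0$ and $\varphi(\eta)=h$. Then $\psi=(\varphi-h)/(1-h\varphi)$ is a conformal equivalence with $\psi(\eta)=0$. Clearing the denominator gives
$$\varphi-\psi=h-h\varphi\psi.\tag{1}$$

By property 1, multiplication by $\varphi$ and by $\psi$ is isometric on $\mathcal X$. The same property shows that the kernels of evaluation at $\xi$ and $\eta$ are $\varphi\mathcal X$ and $\psi\mathcal X$, respectively. The subspace $\varphi\psi\mathcal X$ is closed, being the range of an isometry. In the Banach space
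$$Z=\mathcal X/\varphi\psi\mathcal X$$
we have
$$\|[\psi f]\|=\inf_{g\in\mathcal X}\|\psi(f-\varphi g)\|=\inf_{g\in\mathcal X}\|f-\varphi g\|=\|f(\xi)\|_\xi,$$
and likewise $\|[\varphi f]\|=\|f(\eta)\|_\eta$. Thus
$$f(\xi)\mapsto[\psi f],\qquad f(\eta)\mapsto[\varphi f]$$
are well-defined linear isometric embeddings of $X_\xi$ and $X_\eta$ into $Z$. By (1),
$$\|[\varphi f]-[\psi f]\|=h\,\|[f]\|\le h\|f\|.$$
As $f$ runs through the open unit ball of $\mathcal X$, the values $f(\xi)$ and $f(\eta)$ run through the open unit balls of $X_\xi$ and $X_\eta$. So the gap is at most $h$. ∎

**Optimality of the constant.** The spaces $\ell_p$, $1<p<\infty$, belong to one interpolation field, the Calderón field of $(\ell_1,\ell_\infty)$. Suppose $\ell_p$ and $\ell_2$ lie in a Banach space with gap less than $\sigma$. Choose $y_1,\dots,y_n\in B_{\ell_2}$ within $\sigma$ of the unit vectors $e_1,\dots,e_n$ of $\ell_p$. By the parallelogram law, some choice of signs gives $\|\sum\pm y_i\|\le\sqrt n$. Hence $n^{1/p}\le\sqrt n+n\sigma$, and so
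$$d_K(\ell_p,\ell_2)\ge n^{1/p-1}-n^{-1/2}\qquad\text{for all }n.$$
Thus $d_K(\ell_p,\ell_2)\to1$ as $p\downarrow1$. Since $h<1$ always, no constant $c<1$ is possible. ∎

For a Calderón scale $X_\theta=[X_0,X_1]_\theta$, the domain is the strip $0<\operatorname{Re}z<1$. The function $\sin(\pi(z-\theta)/2)/\sin(\pi(z+\theta)/2)$ maps it conformally onto $\mathbb D$. Theorem A therefore gives
$$d_K(X_\theta,X_{\theta'})\le\frac{\sin(\pi|\theta-\theta'|/2)}{\sin(\pi(\theta+\theta')/2)}\qquad(0<\theta,\theta'<1).$$
This is half the bound in [KO, Corollary 4.6].

## 3. The upper bound in Theorem B

A *correspondence* between sets $A\subset X$ and $B\subset Y$ is a subset of $A\times B$ that projects onto both factors. Its *distortion* is the supremum of $\big|\|x-x'\|-\|y-y'\|\big|$ over its elements $(x,y)$ and $(x',y')$.

The first lemma is the standard gluing construction; compare [KO, Theorems 2.3 and 2.6], [BDNT] and [CDK].

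**Lemma 1.** Let $0<r\le1$ and $c>0$, and let $R$ be a correspondence between $B_X$ and $B_Y$. Suppose that
$$\Big|\,\big\|\textstyle\sum t_ix_i\big\|-\big\|\sum t_iy_i\big\|\,\Big|\le c\tag{2}$$
for all finite families $(x_i,y_i)\in R$ and all scalars with $\sum|t_i|^r\le1$. Then $d_r(X,Y)\le c$.

**Proof.** On $X\oplus Y$ define
$$N(x,y)^r=\inf\Big\{\big\|x-\textstyle\sum t_ix_i\big\|^r+\big\|y+\sum t_iy_i\big\|^r+c^r\sum|t_i|^r\Big\},$$
where the infimum is over all finite families in $R$ and all scalars. Then $N$ is absolutely homogeneous and $N^r$ is subadditive. Scaling (2) gives
$$\|x\|\le\big\|x-\textstyle\sum t_ix_i\big\|+\big\|\sum t_iy_i\big\|+c\big(\sum|t_i|^r\big)^{1/r}.$$
Taking $r$-th powers shows that $N(x,0)\ge\|x\|$, and the choice $t_i=0$ gives equality. Likewise $N(0,y)=\|y\|$. Also $N(x,-y)\le c$ for $(x,y)\in R$. Factor out the null space of $N$ and complete. The resulting $r$-Banach space contains $X$ and $Y$ with gap at most $c$. ∎

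The next lemma is the key step. It uses only convexity of the norm.

**Lemma 2.** Let $k\ge1$ be an integer. Let $\sim$ be a correspondence between $(2k+1)B_X$ and $(2k+1)B_Y$ of distortion at most $\delta$. Let $(u,v)$ be a finitely valued random element of $B_X\times B_Y$ with $u\sim v$. Put $m=\mathbb Eu$, and let $u_1,\dots,u_k$ be independent copies of $u$. If $a\in B_X$ and $a\sim\mathbb Ev$, then
$$\|a-m\|\le\mathbb E\Big\|\frac{u_1+\dots+u_k}{k}-m\Big\|+2\delta.$$

**Proof.** Given $w\in X$ with $\|w\|\le2k$, choose $y$ with $w+a\sim y$. Then
$$\|w\|\le\|y-\mathbb Ev\|+\delta\le\mathbb E\|y-v\|+\delta\le\mathbb E\|w+a-u\|+2\delta.\tag{3}$$
Consider the random walk
$$w_j=(k-j)(m-a)+\sum_{i=1}^j(m-u_i),\qquad 0\le j\le k.$$
It satisfies $\|w_j\|\le2k$ and $w_j=w_{j-1}+a-u_j$, with $u_j$ independent of $w_{j-1}$. So (3) gives $\mathbb E\|w_{j-1}\|\le\mathbb E\|w_j\|+2\delta$. Summing over $j$ yields $k\|m-a\|\le\mathbb E\|w_k\|+2k\delta$. Divide by $k$. ∎

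**Proof of the upper bound in Theorem B.** Fix $\varepsilon>d_{GH}(X,Y)$ and an integer $k\ge1$.

*Step 1: a norm-preserving correspondence.* Place $B_X$ and $B_Y$ in a metric space $(M,d)$ at Hausdorff distance less than $\varepsilon$. We have $1+\|x\|=\sup_{x'\in B_X}d(x,x')$ for $x\in B_X$, and similarly in $B_Y$. Hence $d(x,y)<\varepsilon$ implies $\big|\|x\|-\|y\|\big|\le2\varepsilon$. We can then equalize the norms by moving either point at most $2\varepsilon$ along a ray from the origin. Therefore
$$\{(x,y)\in B_X\times B_Y:\ \|x\|=\|y\|,\ d(x,y)\le3\varepsilon\}$$
is a correspondence, and its distortion is at most $6\varepsilon$.

Dilate it by $2k+1$. This gives a correspondence $\sim$ as in Lemma 2, with $\delta=18k\varepsilon$. Since $\sim$ preserves norms, its restriction $R$ to the unit balls is a correspondence containing $(0,0)$.

*Step 2: nonnegative coefficients.* Take finitely many $(x_i,y_i)\in R$ and $t_i\ge0$ with $\sum t_i^r\le1$. Then $\sum t_i\le1$. Choose the index $i$ with probability $t_i$ and set $(u,v)=(x_i,y_i)$. With the remaining probability, set $(u,v)=(0,0)$.

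Let $\hat t_i$ be the relative frequency of $i$ in $k$ independent trials. It has mean $t_i$ and variance at most $t_i/k$. Since $2\alpha\le1$ and $1-\alpha\ge r$,
$$\mathbb E|\hat t_i-t_i|\le\min\big(2t_i,\sqrt{t_i/k}\big)\le(2t_i)^{1-2\alpha}(t_i/k)^\alpha\le2k^{-\alpha}t_i^r.$$
The expectation in Lemma 2 equals $\mathbb E\|\sum(\hat t_i-t_i)x_i\|$, so it is at most $2k^{-\alpha}$. Thus
$$a\sim\textstyle\sum t_iy_i\quad\Longrightarrow\quad\big\|a-\sum t_ix_i\big\|\le2k^{-\alpha}+2\delta.\tag{4}$$

*Step 3: arbitrary signs.* For real $t_i$ with $\sum|t_i|^r\le1$, choose $a_\pm\sim\sum t_i^\pm y_i$, where $t_i^\pm$ are the positive and negative parts. Then $\|a_+-a_-\|$ differs from $\|\sum t_iy_i\|$ by at most $\delta$. Applying (4) twice proves (2) with $c=4k^{-\alpha}+5\delta$. By Lemma 1, letting $\varepsilon$ decrease to $D=d_{GH}(X,Y)$,
$$d_r(X,Y)\le4k^{-\alpha}+90kD\qquad(k=1,2,\dots).$$

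If $D=0$, let $k\to\infty$. Otherwise $0<D\le1$, and we take $k=\lfloor D^{-1/(1+\alpha)}\rfloor\ge\frac12D^{-1/(1+\alpha)}$. The right side is then at most $(4\sqrt2+90)D^{\alpha/(1+\alpha)}$. ∎

**Remark.** Suppose $X$ has Rademacher type $p>1$ with constant $T$. By symmetrization, the expectation in Lemma 2 is at most $2Tk^{1/p-1}$, whatever the probabilities $t_i$. The proof therefore works with $r=1$ and gives
$$d_K(X,Y)\le4Tk^{1/p-1}+90k\,d_{GH}(X,Y)\qquad(k=1,2,\dots).$$
So for these spaces the convergence statement in Theorem C follows directly. It does not need Kalton's theorem [K] that they are $\mathcal K_0$-spaces.

## 4. The lower bound in Theorem B, and Theorem C

Let $\sigma>d_r(X,Y)$ and put $\tau=4^{1/r}\sigma$. Embed $X$ and $Y$ in an $r$-Banach space with gap less than $\sigma$. Then
$$R=\{(x,y)\in B_X\times B_Y:\|x-y\|\le\sigma\}$$
is a correspondence. Choose a partner in $R$ for one unit vector in each one-dimensional subspace, and extend homogeneously. This gives homogeneous maps $\Phi:X\to Y$ and $\Psi:Y\to X$ that do not increase norms and that move each vector $z$ by at most $\sigma\|z\|$. Within $X$, and within $Y$, the ordinary triangle inequality holds.

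**Proof of the lower bound in Theorem B.** Let $(x_1,y_1),(x_2,y_2)\in R$, and put $x=x_1-x_2$ and $y=y_1-y_2$. Then
$$\|y-\Phi x\|^r\le\|y_1-x_1\|^r+\|y_2-x_2\|^r+\|x-\Phi x\|^r\le(2+2^r)\sigma^r\le\tau^r.$$
Hence $\|y\|\le\|\Phi x\|+\tau\le\|x\|+\tau$. By symmetry, $R$ has distortion at most $\tau$.

As usual [BBI, Theorem 7.3.25], extend the two norm metrics to the disjoint union of $B_X$ and $B_Y$ by
$$d(x,y)=\frac\tau2+\inf_{(x',y')\in R}\big(\|x-x'\|+\|y'-y\|\big).$$
The distortion bound gives the triangle inequality. Related points are at distance $\tau/2$, so $d_{GH}(X,Y)\le\tau/2=2^{2/r-1}\sigma$. Let $\sigma$ decrease to $d_r(X,Y)$. ∎

**Proof of Theorem C.** Write $\kappa=\kappa_0(X)$. For $x,x'\in X$, the vector $\Phi(x+x')-\Phi x-\Phi x'$ is a sum of three displacements, each of size at most $\sigma(\|x\|+\|x'\|)$. Its norm is therefore at most $\tau(\|x\|+\|x'\|)$. So for each $y^*\in B_{Y^*}$, the function $g=\operatorname{Re}y^*\circ\Phi$ is within $\kappa\tau\|\cdot\|$ of a real-linear functional.

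Take $(x_i,y_i)\in R$ and scalars with $\sum|t_i|\le1$. Put $x=\sum t_ix_i$ and $y=\sum t_iy_i$. The linear functional cancels in $g(x)-\sum g(t_ix_i)$, so this quantity is at most $2\kappa\tau$. Taking the supremum over $y^*$ gives
$$\big\|\Phi x-\textstyle\sum t_i\Phi x_i\big\|\le2\kappa\tau.$$
Since $\|\Phi x_i-y_i\|\le2^{1/r}\sigma\le\tau$, we get $\|\Phi x-y\|\le(2\kappa+1)\tau$. Similarly $\|x-\Psi\Phi x\|\le\tau$, so
$$\|x\|-\tau\le\|\Psi\Phi x\|\le\|\Phi x\|\le\|x\|.$$
Therefore $\big|\|x\|-\|y\|\big|\le2(1+\kappa)\tau$. Apply Lemma 1 with exponent 1, and let $\sigma$ decrease to $d_r(X,Y)$. The convergence statement now follows from Theorem B. ∎

**Remark on the constant.** In [KO] the factor in Theorem C is written $C(r)\kappa_0(X)$. This follows from our form whenever $\dim_{\mathbb R}X\ge2$, because then $\kappa_0(X)\ge\frac12$.

To see this, fix a unit vector $e$, set $g(te)=t$ for real $t$, and set $g=0$ off that line. Let $q$ be the least constant in $|g(x+x')-g(x)-g(x')|\le q(\|x\|+\|x'\|)$. Then $0<q\le2$. Approximating $g$ by a linear functional within $\kappa_0(X)q\|\cdot\|$ gives $q\le2\kappa_0(X)q$.

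For $X=\mathbb R$ we have $\kappa_0(X)=0$, so in that case the added 1 is necessary.

## References

[BBI] D. Burago, Yu. Burago and S. Ivanov, *A Course in Metric Geometry*, Amer. Math. Soc., 2001.

[BDNT] I. Ben Yaacov, M. Doucha, A. Nies and T. Tsankov, *Metric Scott analysis*, arXiv:1407.7102.

[C] W. Corrêa, *Uniform homeomorphisms between spheres induced by interpolation methods*, arXiv:2211.15996.

[CCFG] J. M. F. Castillo, W. H. G. Corrêa, V. Ferenczi and M. González, *On the stability of the differential process generated by complex interpolation*, arXiv:1712.09647.

[CDK] M. Cúth, M. Doucha and O. Kurka, *Complexity of distances: Reductions of distances between metric and Banach spaces*, arXiv:2004.11752.

[CGKP] J. M. F. Castillo, M. González, T. Kania and P. L. Papini, *The isomorphic Kottman constant of a Banach space*, arXiv:1910.01626.

[Ge] J. Gevirtz, *Stability of isometries on Banach spaces*, Proc. Amer. Math. Soc. 89 (1983), 633–636.

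[Go] R. Górak, *Perturbations of isometries between Banach spaces*, arXiv:1105.0854.

[K] N. J. Kalton, *The three space problem for locally bounded F-spaces*, Compositio Math. 37 (1978), 243–276.

[KO] N. J. Kalton and M. I. Ostrovskii, *Distances between Banach spaces*, Forum Math. 11 (1999), 17–48; arXiv:math/9709211. Theorem numbers refer to the arXiv version.

[P] G. Pisier, *Remarques sur un résultat non publié de B. Maurey*, Séminaire d'Analyse Fonctionnelle 1980–1981, École Polytechnique, Exposé V.

[RW] R. Rochberg and G. Weiss, *Derivatives of analytic families of Banach spaces*, Ann. of Math. 118 (1983), 315–347.
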